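\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Hitting probabilities, potential kernels and Harnack inequalities]{Hitting probabilities, potential kernels and Harnack inequalities for arbitrary unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probability of hitting a ball, the potential kernel and, away from the boundary, the Green function of a ball for every isotropic unimodal L\'evy process in $\R^d$, $d\ge1$. The lower and upper bounds are given by the same explicit function. They differ only by a dilation of the argument, with a factor $a>1$ as close to $1$ as one wishes, and by a constant that depends only on $d$ and $a$. No scaling or regularity condition is assumed.

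We then give necessary and sufficient conditions, in terms of the L\'evy density and Pruitt's functions, for the scale-invariant Harnack inequality and for the scale-invariant boundary Harnack inequality in arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction}

Grzywny and Kwa\'snicki~\cite{GK}, improving on~\cite{BGR,G}, bounded the potential kernel and the probability of hitting a ball for a general isotropic unimodal L\'evy process. Their lower and upper bounds match only under a scaling condition, and they showed that in general neither is sharp. In this article we close the gap for all processes and in all dimensions, up to an arbitrarily small dilation of the argument. The same tools characterise the processes that satisfy the Harnack inequality and the boundary Harnack inequality.

Let $X_t$ be a non-constant L\'evy process in $\R^d$, $d\ge1$, with generator
\[
 \mathcal Af(x)=\sigma^2\Delta f(x)+\mathrm{p.v.}\int_{\R^d}(f(x+z)-f(x))\nu(z)dz,
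\]
where $\nu(z)=\nu(|z|)$ has a non-increasing profile. These are exactly the isotropic unimodal L\'evy processes~\cite{W}; compound Poisson processes are included. We write $B_r=B(0,r)$, and we use Pruitt's functions~\cite{P}
\[
 K(r)=\frac{\sigma^2d}{r^2}+\int_{B_r}\frac{|z|^2}{r^2}\nu(z)dz,\qquad L(r)=\int_{\R^d\setminus B_r}\nu(z)dz,
\]
together with
\[
 h(r)=K(r)+L(r),\qquad \theta(r)=\frac{K(r)}{h(r)},\qquad w(r)=\frac{r^d\nu(r)}{h(r)}.
\]
In this notation, Theorem~1.2 in~\cite{GK} says that for $d\ge3$ the potential kernel satisfies
\begin{equation}\label{eq:gk}
 \frac1{c(d)}\,\frac{w(r)}{r^dh(r)}\le U(x)\le c(d)\,\frac{\theta(r)}{r^dh(r)},\qquad r=|x|,
\end{equation}
and Theorem~1.1 there is the corresponding pair of bounds for hitting probabilities.

We now define the function that replaces both $w$ and $\theta$. For $s>0$ let $\gamma(s)$ be the unique solution $\gamma\ge0$ of
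\begin{equation}\label{eq:gamma}
 \sigma^2\gamma^2+\int_{B_s}(\cosh(\gamma z_1)-1)\nu(z)dz=L(s).
\end{equation}
Let
\begin{equation}\label{eq:Phi}
 \Phi(r)=\sup\Bigl\{\frac{e^{-t\gamma(s)}\,w(r_1)\cdots w(r_k)}{k!}\ :\ (t-s)^++r_1+\ldots+r_k\ge r\Bigr\},
\end{equation}
where $k=0,1,2,\ldots$, $t\ge0$ and $s,r_1,\ldots,r_k\in(0,r]$. The supremum runs over ways of covering the distance $r$: the process makes $k$ jumps of lengths $r_1,\ldots,r_k$, and it covers the rest by diffusion and jumps shorter than $s$. Finally, for $R\in(0,\infty]$ we put
\[
 V(r)=\int_r^\infty\frac{ds}{s^{d+1}h(s)},\qquad
 W_R(r)=\int_{\{s\in(r,R)\,:\,\theta(s)\ge1/3\}}\frac{ds}{s^{d+1}h(s)},
\]
and
\[
 F_R(r)=\frac{\Phi(r)}{r^dh(r)}+W_R(r),\qquad F=F_\infty .
\]
In the next three theorems $a\in(1,2]$ is arbitrary.

\begin{thm}\label{thm:hit}
Let $X_t$ be a transient isotropic unimodal L\'evy process in $\R^d$, $d\ge1$. Let $T_r$ be the hitting time of $\overline B_r$, and let $\delta=|x|-r$. If $|x|\ge2r$, then
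\begin{equation}\label{eq:hit}
 \frac1{c(d,a)}\,\frac{F(a\delta)}{V(r)}\le\pr^x(T_r<\infty)\le c(d,a)\,\frac{F(\delta/a)}{V(r)}.
\end{equation}
The estimate holds for all $|x|>r$ if, for $b=a$ and $b=1/a$, one replaces $F(b\delta)$ by
\[
 \frac1{r^d}\int_\delta^{\delta+r}F(bs)\min(s,r)^{d-1}ds.
\]
\end{thm}

\begin{thm}\label{thm:pot}
For every isotropic unimodal L\'evy process in $\R^d$, $d\ge1$, and all $x\ne0$,
\[
 \frac1{c(d,a)}\,F(a|x|)\le U(x)\le c(d,a)\,F(|x|/a).
\]
\end{thm}

\begin{thm}\label{thm:green}
For every isotropic unimodal L\'evy process in $\R^d$, $d\ge1$, the Green function of $B_R$ satisfies
\[
 \frac1{c(d,a)}\,F_R(a|x-y|)\le G_{B_R}(x,y)\le c(d,a)\,F_R(|x-y|/a)
\]
when $|x|\le R/2$ and $0<|x-y|\le R/14$. The upper bound holds for all $x\ne y$ in $B_R$.
\end{thm}

\begin{remark}\label{rem:pot}
\begin{enumerate}[label=(\alph*)]
\item If $d\ge3$, then $V(r)$ is comparable with $1/(r^dh(r))$, and the three theorems remain true with the term $W_R$ deleted. In the recurrent case all terms in Theorem~\ref{thm:pot} are infinite.
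\item We have $w\le\Phi\le c(d)\theta$, see~\eqref{eq:Phi0} and~\eqref{eq:coarse}. Thus Theorem~\ref{thm:pot} contains the upper bound in~\eqref{eq:gk} and, up to the dilation, the lower one.
\item If a fixed dilation is acceptable, then $\Phi$ can be replaced by
\[
 \Phi_0(r)=w(r)+e^{-2r\gamma(r)}.
\]
Indeed, the same two formulas give $\Phi_0(r)/2\le\Phi(r)\le c(d)\Phi_0(r/(4\sqrt d))$.
\item If $U(x)/U(2x)$ is bounded, then Theorem~\ref{thm:pot} shows that $U$ is comparable with $F$. In general one cannot take $a=1$. Moreover, no formula that changes by a bounded factor under bounded perturbations of $\nu$ can describe $U$ for all processes, with or without a dilation. Both facts are proved in Example~\ref{ex:bm}. We do not know whether an explicit dilation-free estimate of some other kind exists.
\item Splitting the jumps at a level $s$ and treating the short ones by exponential moments is the idea behind the Fuk--Nagaev inequalities~\cite{FN}. The number $\gamma(s)$ is a Lundberg exponent, as in ruin theory~\cite{AA}.
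\item Potential kernels of unimodal processes are also among the subjects of the recent preprint~\cite{X}. We have seen only excerpts of it, and so we cannot exclude an overlap.
\end{enumerate}
\end{remark}

We say that the \emph{Harnack inequality} holds at radius $r$ with constant $C$ if
\begin{equation}\label{eq:hi}
 f(x)\le Cf(y),\qquad x,y\in B_r,
\end{equation}
for all $f\ge0$ harmonic in $B_{2r}$. Sufficient conditions were found by Kim and Mimica~\cite{KM}, Grzywny~\cite{G} and Malmquist~\cite{M}. Counterexamples are given in Example~5.5 in~\cite{GK} and in~\cite{M,MM}. A characterisation in terms of $\nu$ is the problem left open in~\cite{M}. Our answer involves two conditions at radius $r$, with a parameter $M\ge2$:
\begin{gather}
 \nu(s)\le M\nu(s+r)\quad\text{for all } s\ge r,\label{eq:J}\\
 \theta(r)^M\le Mw(r).\label{eq:P}
\end{gather}

\begin{thm}\label{thm:hi}
For an isotropic unimodal L\'evy process in $\R^d$, $d\ge1$, the following are equivalent:
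\begin{enumerate}[label={\rm(\roman*)}]
\item there is $C$ such that the Harnack inequality~\eqref{eq:hi} holds for all $r>0$;
\item there is $M$ such that for all $r>0$, either $\theta(r)\ge1/M$, or both~\eqref{eq:J} and~\eqref{eq:P} hold.
\end{enumerate}
The same is true if both statements are restricted to sufficiently small $r$, or both to sufficiently large $r$.
\end{thm}

The \emph{boundary Harnack inequality} holds at radius $r$ with constant $C$ if
\begin{equation}\label{eq:bhi}
 f(x)g(y)\le Cf(y)g(x),\qquad x,y\in D\cap B_r,
\end{equation}
for every open set $D$ and all $f,g\ge0$ that are regular harmonic in $D\cap B_{2r}$ and vanish in $B_{2r}\setminus D$. For sufficient conditions, see~\cite{BKK,CC,KSV} and Theorem~1.9 in~\cite{GK}. A criterion for a given set $D$, under structural assumptions on the process, is due to Chen and Wang~\cite{CW}.

\begin{thm}\label{thm:bhi}
For an isotropic unimodal L\'evy process in $\R^d$, $d\ge1$, the following are equivalent:
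\begin{enumerate}[label={\rm(\roman*)}]
\item there is $C$ such that the boundary Harnack inequality~\eqref{eq:bhi} holds for all $r>0$;
\item there is $M$ such that~\eqref{eq:J} and~\eqref{eq:P} hold for all $r>0$.
\end{enumerate}
Again, both statements may be restricted to sufficiently small or to sufficiently large $r$.
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The alternative between $\theta(r)\ge1/M$ and~\eqref{eq:P} is due to Malmquist. Theorem~1.4 in~\cite{M} shows that, in an equivalent form, it implies the Harnack inequality when $\sigma=0$ and $\nu(r)/\nu(2r)$ is bounded on $(0,\infty)$. The new parts of Theorem~\ref{thm:hi} are the converse and the removal of both assumptions.
\item Within the class of isotropic unimodal processes, both inequalities are preserved when $\nu$ and $\sigma^2$ are replaced by comparable ones, because the conditions~(ii) are.
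\item The scaling condition in Theorem~1.9 in~\cite{GK} forces $\theta\le Mw$. Example~\ref{ex:bhi} shows that this is not necessary for the boundary Harnack inequality.
\end{enumerate}
\end{remark}

Section~\ref{sec:pre} collects notation and known results. Theorems~\ref{thm:hit}, \ref{thm:pot} and~\ref{thm:green} are proved in Section~\ref{sec:general}, where the main step is Lemma~\ref{lem:main}. Theorems~\ref{thm:hi} and~\ref{thm:bhi} are proved in Section~\ref{sec:harnack}, and examples are given in Section~\ref{sec:ex}.

\section{Preliminary results}\label{sec:pre}

\subsection{Notation}

The symbol $c(d,\ldots)$ stands for a positive constant that depends only on the listed parameters and may change from line to line. Sets and functions are Borel. We use one symbol for an isotropic unimodal measure, its density off the origin and the right-continuous radial profile of that density. Bounds for $G_{B_R}(x,y)$ are meant for almost all $y$.

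Let $\tau_D$ be the first exit time from an open set $D$, and let $\tau_r=\tau_{B_r}$. We write
\[
 G_D(x,A)=\ex^x\int_0^{\tau_D}\ind_A(X_u)du,\qquad G_R=G_{B_R}(0,\cdot),\qquad G_\infty=U.
\]
A function $f:\R^d\to[0,\infty)$ is \emph{regular harmonic} in $D$ if $f(x)=\ex^xf(X(\tau_D))$ for $x\in D$. By the strong Markov property it is then regular harmonic in open subsets of $D$. It is \emph{harmonic} in $D$ if it is regular harmonic in all relatively compact open subsets of $D$.

\subsection{Basic properties of $h$, $\gamma$ and $\Phi$}

The functions $K$ and $h$ are positive and continuous, and $h'(r)=-2K(r)/r$. Monotonicity of $\nu$ gives $|B_r|\nu(r)\le3K(r)$, so that $w\le c(d)\theta$. For $b\ge1$ we have $b^{-2}K(r)\le K(br)\le b^dK(r)$ and
\[
 b^{-2}h(r)\le h(br)\le h(r),\qquad b^{-2}\theta(r)\le\theta(br)\le b^{d+2}\theta(r),\qquad w(br)\le b^{d+2}w(r);
\]
see Section~2.2 in~\cite{GK}. We use these facts freely.

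The function $\gamma$ is continuous and $w$ is lower semicontinuous. Writing $t,s,r_i$ in~\eqref{eq:Phi} as multiples of $r$, we see that $\Phi$ is lower semicontinuous, hence Borel. The choices $k=1$, $t=0$, $r_1=r$ and $k=0$, $s=r$, $t=2r$, and boundedness of $w$, give
\begin{equation}\label{eq:Phi0}
 \max\bigl(w(r),e^{-2r\gamma(r)}\bigr)\le\Phi(r)\le c(d).
\end{equation}

\begin{lem}\label{lem:gamma}
For $r>0$ we have $\exp(-\sqrt{2d/\theta(r)})\le e^{-r\gamma(r)}\le\theta(r)$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma(r)$. Since $\cosh v-1\ge v^2/2$, equation~\eqref{eq:gamma} gives $L(r)\ge\gamma^2r^2K(r)/(2d)$, which implies the first inequality. On the other hand, $\cosh(\gamma z_1)-1\le(z_1/r)^2(\cosh(\gamma r)-1)$ for $z\in B_r$, and $\gamma^2\le2r^{-2}(\cosh(\gamma r)-1)$. Hence
\[
 L(r)\le2K(r)(\cosh(\gamma r)-1)\le K(r)(e^{\gamma r}-1),
\]
which is the second inequality.
\end{proof}

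\begin{lem}\label{lem:int}
If $0<r<R\le\infty$, then
\[
 \int_r^R\frac{ds}{s^{d+1}h(s)}\le\frac3{r^dh(r)}+6W_R(r).
\]
If $d\ge3$, the last term can be omitted.
\end{lem}

\begin{proof}
We may assume that $R<\infty$. The derivative of $-1/(s^dh(s))$ is $(d-2\theta(s))/(s^{d+1}h(s))$, so the integral of the latter over $(r,R)$ is at most $1/(r^dh(r))$. Now use $d-2\theta\ge\frac13-2\cdot\ind_{\{\theta\ge1/3\}}$, or $d-2\theta\ge1$ if $d\ge3$.
\end{proof}

Since $h$ is non-increasing, we also have $V(r)\ge1/(d\,r^dh(r))$.

\subsection{Known estimates}

By Pruitt's theorem~\cite{P}, in the form used in~\cite{GK},
\begin{equation}\label{eq:pruitt}
 \frac1{c(d)h(r)}\le\ex^0\tau_r\le\sup_{x\in B_r}\ex^x\tau_r\le\frac{c(d)}{h(r)}.
\end{equation}
If $D$ is bounded, $x\in D$ and $E$ is at a positive distance from $D$, then the Ikeda--Watanabe formula reads
\begin{equation}\label{eq:iw}
 \pr^x(X(\tau_D)\in E)=\int_D\int_E\nu(z-y)dz\,G_D(x,dy).
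\end{equation}
By Lemma~2.2 in~\cite{GK}, under $\pr^0$ the density $P_r(z)$ of $X(\tau_r)$ in $\{|z|>r\}$ satisfies
\begin{equation}\label{eq:poisson}
 \frac{\nu(z)}{c(d)h(r)}\le P_r(z)\le c(d)\,\frac{\nu(|z|-r)}{h(r)}.
\end{equation}
For a stopping time $\tau$, the compensation formula gives
\begin{equation}\label{eq:comp}
 \pr^x\bigl(\text{some jump during $(0,\tau]$ has length in $[s,s')$}\bigr)\le|B_{s'}|\,\nu(s)\,\ex^x\tau.
\end{equation}
The measures $G_R$, $0<R\le\infty$, are isotropic unimodal, possibly with an atom at $0$ (Corollary~2.4 in~\cite{GK}). In particular, $|B_t|G_R(t)\le G_R(B_t)$, and $G_R(B_{bt})\le b^dG_R(B_t)$ for $b\ge1$.

The following result is needed only in Section~\ref{sec:harnack}.

\begin{prop}[Proposition~3.2 in~\cite{GK}]\label{prop:kernel}
For every $R>0$ there is a probability measure $\mu$ on $[R/2,R]$ such that the measure $\int\pr^0(X(\tau_s)\in\cdot\,)\mu(ds)$ has a radial density $\bar P_R$ with the following properties. It vanishes in $B_{R/2}$, it is equal to a constant $m_R$ in $B_R\setminus B_{R/2}$, and its profile is non-increasing on $(R/2,\infty)$.
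\end{prop}

\section{General estimates}\label{sec:general}

In this section $a\in(1,2]$, and $c=c(d,a)$ unless other parameters are listed.

\subsection{Passage before the first long jump}

Let $Y_u$ be the first coordinate of $X_u$, let $S_t=\inf\{u\ge0:Y_u\ge t\}$, and let $\zeta_s$ be the time of the first jump of $X$ of length at least $s$. Define
\[
 p_s(t)=\pr^0(S_t<\zeta_s).
\]
This is non-increasing in $t$ and non-decreasing in $s$, and $p_s(0)=1$. By the strong Markov property,
\begin{equation}\label{eq:super}
 p_s(t+t')\ge p_s(t)p_s(t').
\end{equation}
The next lemma is a version of Lundberg's two-sided inequality.

\begin{lem}\label{lem:lundberg}
For $s,t>0$ we have $e^{-(t+s)\gamma(s)}\le p_s(t)\le e^{-t\gamma(s)}$.
\end{lem}

\begin{proof}
Delete from $X$ all jumps of length at least $s$. Let $\tilde Y$ be the first coordinate of the resulting process, and let $S$ be its entrance time to $[t,\infty)$. Since $\tilde Y$ is symmetric and non-constant, $S$ is finite. The time $\zeta_s$ is independent of $\tilde Y$ and exponential with rate $L(s)$, so $p_s(t)=\ex^0e^{-L(s)S}$. By~\eqref{eq:gamma}, $\exp(\gamma(s)\tilde Y_u-L(s)u)$ is a martingale, and it is bounded up to time $S$. Hence $\ex^0\exp(\gamma(s)\tilde Y_S-L(s)S)=1$. It remains to note that $t\le\tilde Y_S\le t+s$.
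\end{proof}

\begin{lem}\label{lem:main}
For $r>0$ we have $c^{-1}p_r(ar)\le\Phi(r)\le c\,p_r(r/a)$.
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that $p_r(\rho/a)\ge\kappa w(\rho)$ for $0<\rho\le r$, with $\kappa=\kappa(d,a)>0$. We may assume that $\nu(\rho)>0$. Let $Z$ be the jump at time $\zeta=\zeta_{\rho/a}$. Since $L(\rho/a)\le4h(\rho)$,
\[
 \pr^0(|Z|<\rho,\ Z_1\ge\rho/a)\ge\frac{\nu(\rho)\,|\{z\in B_\rho:z_1\ge\rho/a\}|}{L(\rho/a)}\ge\frac{w(\rho)}c.
\]
The variable $Y_{\zeta-}$ is symmetric and independent of $Z$. If it is non-negative and the above event occurs, then $S_{\rho/a}\le\zeta<\zeta_r$. This proves the claim.

\emph{Step 2.} Let $k,t,s,r_1,\ldots,r_k$ be admissible in~\eqref{eq:Phi}. By Lemma~\ref{lem:lundberg}, $p_r((t-s)^+)\ge p_s((t-s)^+)\ge e^{-t\gamma(s)}$. Thus, by~\eqref{eq:super} and Step~1,
\[
 p_r(r/a)\ge p_r((t-s)^+)\prod_{i=1}^kp_r(r_i/a)\ge\kappa^ke^{-t\gamma(s)}w(r_1)\cdots w(r_k).
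\]
Since $\kappa^k\ge e^{-1/\kappa}/k!$, we obtain $\Phi(r)\le e^{1/\kappa}p_r(r/a)$.

\emph{Step 3.} We turn to the first inequality of the lemma. If $\theta(r)\ge1/2$, then $\Phi(r)\ge1/c$ by~\eqref{eq:Phi0} and Lemma~\ref{lem:gamma}. We may therefore assume that $L(r)\ge h(r)/2$. Let $n=\lceil6/(a-1)\rceil$ and $s=r/n$.

Let $u_0=0$, let $u_j$ be the time of the $j$-th jump of length at least $s$, and let $\xi_j$ be the length of this jump. Put
\[
 N_j=\sup\{Y_u-Y_{u_j}:u_j\le u<u_{j+1}\}.
\]
The variables $N_0,\xi_1,N_1,\xi_2,\ldots$ are independent. For $m\ge0$ and $\rho\in[s,r)$ we have
\begin{equation}\label{eq:pieces}
 \pr^0(N_j\ge m)\le e^{-m\gamma(s)},\qquad
 \pr^0(\rho\le\xi_j<r)\le\frac{|B_r|\nu(\rho)}{L(s)}\le c\,w(\rho).
\end{equation}
The first bound follows from Lemma~\ref{lem:lundberg}. In the second we used $r\le n\rho$ and $L(s)\ge h(r)/2\ge h(\rho)/(2n^2)$.

\emph{Step 4.} If $S_{ar}<\zeta_r$, then for some $k\ge0$ we have $\xi_1,\ldots,\xi_k<r$ and
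\[
 \min(N_0,2r)+\ldots+\min(N_k,2r)+\xi_1+\ldots+\xi_k\ge ar.
\]
Since $\xi_j\ge r/n$, we can choose $k\le2n$. Round $\min(N_j,2r)$ and $\xi_j$ down to multiples of $r/n^2$, and call the results $m_j$ and $r_j$. Then $r_j\in[s,r)$, and the total rounding error is at most $(4n+1)r/n^2\le5s$. With $t=m_0+\ldots+m_k$ we get
\[
 t+r_1+\ldots+r_k\ge ar-5s\ge r+s.
\]
So $k,t,s,r_1,\ldots,r_k$ are admissible in~\eqref{eq:Phi}. By independence and~\eqref{eq:pieces}, each such sequence $(k,m_0,\ldots,m_k,r_1,\ldots,r_k)$ occurs with probability at most
\[
 c^ke^{-t\gamma(s)}w(r_1)\cdots w(r_k)\le c^kk!\,\Phi(r).
\]
Both $k$ and the number of sequences are bounded in terms of $n$. Hence $p_r(ar)\le c\,\Phi(r)$.
\end{proof}

\subsection{Exit distribution of a ball}

For $0<r\le R$ let
\[
 Q(r,R)=\pr^0(|X(\tau_r)|<R),\qquad Q(r)=Q(r,3r).
\]
Note that $Q(r,R)$ is non-increasing in $r$.

\begin{lem}\label{lem:Q}
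For $0<s\le r\le R$ we have
\begin{gather}
 Q(r)\ge e^{-2r\gamma(r)}\ge e^{-2\sqrt{2d/\theta(r)}},\qquad Q(r)\ge w(2r)/c(d),\label{eq:Ql}\\
 Q(r,R)\le c(d,R/s)\,w(s)+2d\,e^{-r\gamma(s)/\sqrt d},\label{eq:Qu}\\
 c^{-1}\Phi(ar)\le Q(r)\le Q(r,6r)\le c\,\Phi(r/a).\label{eq:QPhi}
\end{gather}
\end{lem}

\begin{proof}
If $S_r<\zeta_{2r}$, then $|X(\tau_r)|<3r$. Hence $Q(r)\ge p_{ar}(r)\ge p_r(r)$. Together with Lemmas~\ref{lem:gamma}, \ref{lem:lundberg} and~\ref{lem:main}, this gives the first part of~\eqref{eq:Ql} and the lower bound in~\eqref{eq:QPhi}. For the second part of~\eqref{eq:Ql}, integrate~\eqref{eq:poisson} over $\{r<|z|<2r\}$.

If $|X(\tau_r)|<R$, then all jumps during $(0,\tau_r]$ are shorter than $2R$. Thus, by~\eqref{eq:comp} and~\eqref{eq:pruitt},
\begin{equation}\label{eq:split}
 Q(r,R)\le c(d,R/s)\,w(s)+\pr^0(\tau_r<\zeta_s).
\end{equation}
Some coordinate of $X(\tau_r)$ has modulus at least $r/\sqrt d$. So the last term is at most $2d\,p_s(r/\sqrt d)$, and Lemma~\ref{lem:lundberg} gives~\eqref{eq:Qu}.

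Now take $s=r/a$ and $R=6r$. There is a set of at most $c$ unit vectors such that every $z\in\R^d$ satisfies $z\cdot e\ge|z|/\sqrt a$ for some $e$ in this set. By isotropy and Lemma~\ref{lem:main},
\[
 \pr^0(\tau_r<\zeta_s)\le c\,p_s(\sqrt a\,s)\le c\,\Phi(s).
\]
Since $w(s)\le\Phi(s)$, the upper bound in~\eqref{eq:QPhi} follows from~\eqref{eq:split}.
\end{proof}

Using~\eqref{eq:QPhi} with $a=2$, then~\eqref{eq:Qu} with $s=r/(4\sqrt d)$, and then Lemma~\ref{lem:gamma}, we obtain
\begin{equation}\label{eq:coarse}
 \Phi(r)\le c(d)\,Q(r/2,6r)\le c(d)\,\Phi_0\bigl(r/(4\sqrt d)\bigr)\le c(d)\,\theta(r).
\end{equation}

\subsection{Potential kernel and Green function of a ball}

We treat Theorems~\ref{thm:pot} and~\ref{thm:green} together by allowing $R=\infty$. We have $G_{B_R}(x,y)\le G_{2R}(y-x)$ for $x\in B_R$, and $G_{B_R}(x,y)\ge G_{R/2}(y-x)$ if $|x|\le R/2$. Since $a$ can be replaced by $\sqrt a$, it suffices to prove that
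\begin{align}
 G_{2R}(r)&\le c\,F_R(r/a^2)&&\text{for } 0<r<2R,\label{eq:up}\\
 G_{R/2}(r)&\ge c^{-1}F_R(a^2r)&&\text{for } 0<r\le R/14.\label{eq:low}
\end{align}

\begin{lem}\label{lem:ball}
For $t>0$ and $0<R\le\infty$,
\[
 \frac{G_{4R}(B_t)}{|B_t|}\le c(d)\Bigl(\frac1{t^dh(t)}+W_R(t)\Bigr).
\]
If $d\ge3$, the term $W_R(t)$ can be omitted.
\end{lem}

\begin{proof}
For $t\ge R$ this follows from~\eqref{eq:pruitt}, so let $t<R$. If $\rho\ge2t$ and $z\in B_{2\rho}\setminus B_\rho$, then
\[
 G_{B_{2\rho}}(z,B_t)\le G_{4\rho}(B_t-z)\le|B_t|G_{4\rho}(\rho/2)\le|B_t|\,\frac{\ex^0\tau_{4\rho}}{|B_{\rho/2}|}\le\frac{c(d)|B_t|}{\rho^dh(\rho)}.
\]
By the strong Markov property at $\tau_\rho$, the same bound holds for $G_{2\rho}(B_t)-G_\rho(B_t)$. We sum it over $\rho=2^jt<4R$, $j\ge1$, and add $G_{2t}(B_t)\le c(d)/h(t)$. The terms with $j\le2$ are at most $c(d)/h(t)$. For $j\ge3$ we have $(\rho/8,\rho/4)\subseteq(t,R)$ and
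\[
 \frac1{\rho^dh(\rho)}\le c(d)\int_{\rho/8}^{\rho/4}\frac{ds}{s^{d+1}h(s)}.
\]
Lemma~\ref{lem:int} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds of Theorems~\ref{thm:pot} and~\ref{thm:green}]
Write $G=G_{4R}$. If $\theta(r)\ge1/7$, then $\Phi(r/a^2)\ge1/c$ by~\eqref{eq:Phi0} and Lemma~\ref{lem:gamma}. In this case~\eqref{eq:up} follows from $G_{2R}(r)\le G(B_r)/|B_r|$ and Lemma~\ref{lem:ball}.

Suppose that $\theta(r)<1/7$. Then $L(r)>6K(r)\ge2|B_r|\nu(r)$, and $\nu(r)>0$. Define $t>r$ by
\[
 |B_t|\nu(r)=L(r)/2.
\]
Then $h(t)\ge L(t)\ge L(r)-|B_t|\nu(r)=L(r)/2\ge h(r)/3$, and so
\begin{equation}\label{eq:t}
 \frac1{t^dh(t)}\le c\,\frac{\nu(r)}{h(r)^2}=c\,\frac{w(r)}{r^dh(r)}\le c\,\frac{\Phi(r/a^2)}{r^dh(r)}.
\end{equation}
Let $A=B_r\setminus B_{r/a}$ and $Z=X(\tau_{r/a})$. By unimodality and the strong Markov property,
\[
 |A|\,G_{2R}(r)\le G_{2R}(A)\le\ex^0G(A-Z).
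\]
By~\eqref{eq:QPhi} and Lemma~\ref{lem:ball}, the event $|Z|<3r$ contributes at most
\[
 Q(r/a,3r)\,G(B_{4r})\le c\,|A|\,\Phi(r/a^2)\Bigl(\frac1{r^dh(r)}+W_R(r)\Bigr).
\]
By~\eqref{eq:poisson}, the law of $Z$ restricted to $\{|z|\ge3r\}$ has a density $g\le c\,\nu(r)/h(r)\le c/|B_t|$. Split $G$ into its parts inside and outside $B_t$. Since $\int g\le1$,
\[
 g*G\le c\,\frac{G(B_t)}{|B_t|}+G(t)\le c\Bigl(\frac1{t^dh(t)}+W_R(r)\Bigr).
\]
The event $|Z|\ge3r$ contributes $\int_Ag*G(y)dy$. Adding the two contributions and using~\eqref{eq:t} and $\Phi\le c$, we get~\eqref{eq:up}. The term $W_R$ entered only through Lemma~\ref{lem:ball}, so it is not needed when $d\ge3$.
\end{proof}

\begin{proof}[Proof of the lower bounds of Theorems~\ref{thm:pot} and~\ref{thm:green}]
Let $s>0$. If $|X(\tau_{as})|<3as$, then the ball of radius $(a-1)s$ centred at $X(\tau_{as})$ lies in $B_{7s}\setminus B_s$. Hence
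\[
 |B_{7s}|\,G_{7s}(s)\ge G_{7s}(B_{7s}\setminus B_s)\ge Q(as)\,\ex^0\tau_{(a-1)s},
\]
and by~\eqref{eq:QPhi} and~\eqref{eq:pruitt},
\begin{equation}\label{eq:local}
 G_{7s}(s)\ge\frac{\Phi(a^2s)}{c\,s^dh(s)}.
\end{equation}
With $s=r$, this bounds the first term of $F_R(a^2r)$ by $c\,G_{R/2}(r)$. It remains to show that
\begin{equation}\label{eq:W}
 W_R(r)\le c\,G_{R/2}(r)\qquad\text{for } 0<r\le R/14.
\end{equation}

Let $\omega(s)=W_{31s}(s/31)$, so that $\omega(s)\le c/(s^dh(s))$. If $\omega(s)>0$, then $\theta(s)\ge1/c$. In that case $Q(s)$, $\Phi(a^2s)$ and $\Phi(4a^2s)$ are at least $1/c$, by~\eqref{eq:Ql}, \eqref{eq:Phi0} and Lemma~\ref{lem:gamma}. So~\eqref{eq:local} gives, for all $s>0$,
\begin{equation}\label{eq:omega}
 \omega(s)\le c\,G_{7s}(s),\qquad\omega(s)\le c\,Q(s)\,G_{28s}(4s).
\end{equation}
Let $A=B_{2r}\setminus B_r$ and $s\ge2r$. For $|z|<3s$ we have $B(z,28s)\subseteq B_{31s}$ and $A-z\subseteq B_{4s}$. By the strong Markov property at $\tau_s$,
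\[
 G_{31s}(A)-G_s(A)\ge Q(s)\,|A|\,G_{28s}(4s)\ge|A|\,\omega(s)/c.
\]
Sum this over those $s_j=2\cdot31^jr$, $j\ge0$, for which $31s_j\le R/2$. Since $G_{R/2}(A)\le|A|G_{R/2}(r)$, we get $\sum_j\omega(s_j)\le c\,G_{R/2}(r)$.

If $R=\infty$, the intervals $(s_j/31,31s_j)$ cover $(r,R)$, and~\eqref{eq:W} follows. If $R<\infty$, the part of $(r,R)$ left uncovered lies in $(R/124,R)$. Its contribution to $W_R(r)$ is at most $\omega(R/14)$, and by~\eqref{eq:omega} this does not exceed $c\,G_{R/2}(R/14)\le c\,G_{R/2}(r)$. This proves~\eqref{eq:W}, and hence~\eqref{eq:low}.
\end{proof}

\subsection{Probability of hitting a ball}

We have $U(B_r)\ge\ex^0\tau_r$, and $U(B_r)\ge|B_r|U(r)\ge r^dW_\infty(r)/c(d)$ by~\eqref{eq:W}. Together with Lemmas~\ref{lem:int} and~\ref{lem:ball}, this shows that
\begin{equation}\label{eq:UB}
 r^dV(r)/c(d)\le U(B_r)\le c(d)\,r^dV(r).
\end{equation}
In particular, $X_t$ is transient if and only if $V$ is finite.

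\begin{proof}[Proof of Theorem~\ref{thm:hit}]
As in Section~3 of~\cite{GK}, we start from the identity
\[
 U(\overline B(x,r))=\ex^x\bigl(U(\overline B(X(T_r),r));\,T_r<\infty\bigr),
\]
which follows from symmetry and the strong Markov property. If $|y|\le r$, then $\overline B(y,r)$ is contained in $B_{3r}$ and contains the sector $\{z\in B_r:z\cdot y\ge|z||y|/2\}$. So its potential measure is comparable with $U(B_r)$. By~\eqref{eq:UB}, $\pr^x(T_r<\infty)$ is comparable with $U(B(x,r))/(r^dV(r))$, with constants $c(d)$.

If $\delta\ge r$, then $B(x,r)\cap B_{a\delta}$ contains a ball of diameter $(a-1)r$. Hence
\[
 r^dU(a\delta)/c\le U(B(x,r))\le c\,r^dU(\delta).
\]
Theorem~\ref{thm:pot} now gives~\eqref{eq:hit}, after replacing $a$ by $\sqrt a$ in the lower bound.

For general $\delta>0$ write $U(B(x,r))=\int_\delta^{\delta+2r}U(s)\alpha(s)ds$, where $\alpha(s)$ is the surface measure of $\partial B_s\cap B(x,r)$. We have $\alpha(s)\le c\min(s,r)^{d-1}$. The integral over $(\delta+r,\delta+2r)$ is at most $c\,r^dU(\delta+r)$, and so
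\[
 U(B(x,r))\le c\int_\delta^{\delta+r}U(s)\min(s,r)^{d-1}ds.
\]
Next, let $\eta=(a-1)\min(\delta,r)/2$ and $\delta+\eta\le s\le\delta+\eta+r$. Then $\delta+2r-s\ge r/2$ and $\min(s,r)\le\min(\delta,r)+s-\delta\le c\,(s-\delta)$. Thus $B(x,r)$ contains the ball of radius $\min(s,r)/c$ centred at $sx/|x|$, and so $\alpha(s)\ge\min(s,r)^{d-1}/c$. Since $s+\eta\le as$ for $s\ge\delta$, a shift of the variable gives
\[
 U(B(x,r))\ge\frac1c\int_\delta^{\delta+r}U(as)\min(s,r)^{d-1}ds.
\]
We apply Theorem~\ref{thm:pot} as before.
\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

With one exception, pointed out in Step~4 below, each conclusion at radius $r$ uses the hypothesis only at radii comparable with $r$. We can therefore treat the three versions of each theorem (all, small and large radii) at once.

\subsection{Sufficiency of the conditions}

Here $c=c(d,M)$, and $\approx$ denotes comparability with such constants. Integrating the kernel of Proposition~\ref{prop:kernel} over $B_{3R}$ and over $B_R$, and using monotonicity of $Q$ in its first argument, we find that
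\begin{equation}\label{eq:m}
 Q(R)/c(d)\le R^dm_R\le c(d)\,Q(R/2,R).
\end{equation}

\begin{lem}\label{lem:active}
Suppose that $\theta(r)\ge1/M$. If $f\ge0$ is harmonic in $B(x,30r)$ and $|x-x'|\le r$, then $f(x)\le cf(x')$.
\end{lem}

\begin{proof}
For every $z$, the set of $y\in B(x,2r)$ with $\bar P_r(z-y)\ge\bar P_r(z-x)$ contains a ball of radius $r/4$. Indeed, if $|z-x|<r$, it contains the annulus $\{r/2<|y-z|<r\}$. Otherwise it contains the ball centred at the point of the segment $[x,z]$ at distance $r/4$ from $x$. Since $f=f*\bar P_r$ in $B(x,2r)$, Fubini's theorem gives
\[
 |B_{r/4}|f(x)\le\int_{B(x,2r)}f(y)dy.
\]
Let $R=16r$ and $11r\le|x-y|\le13r$. Then $B(x,2r)\subseteq B(y,R)\setminus B(y,R/2)$. By~\eqref{eq:m} and~\eqref{eq:Ql},
\[
 f(y)=f*\bar P_R(y)\ge m_R|B_{r/4}|f(x)\ge f(x)/c.
\]
Choose $y$ with $|x-y|=12r$. The same argument applies to the pair $y,x'$, and it gives $f(x')\ge f(y)/c$.
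\end{proof}

The next proof follows the scheme of~\cite{BKK08,BKK}. The new ingredient is the bound for $m_R$ obtained from~\eqref{eq:Qu}.

\begin{lem}\label{lem:factor}
Suppose that~\eqref{eq:J} and~\eqref{eq:P} hold at radius $r$, and let $R=4M\sqrt d\,r$. Let $D$ be open and $x\in D$. If $f\ge0$ is regular harmonic in $D\cap B(x,2R)$ and vanishes in $B(x,2R)\setminus D$, then
\[
 f(x)\approx\ex^x\tau_{D\cap B(x,r)}\int_{\R^d}f(z)\,\nu(\max(|z-x|,r))dz.
\]
\end{lem}

\begin{proof}
We may assume that $x=0$. By~\eqref{eq:Qu}, Lemma~\ref{lem:gamma} and~\eqref{eq:P},
\[
 Q(R/2,R)\le c\,w(r)+2d\,\theta(r)^{2M}\le c\,w(r).
\]
Thus $m_R\le c\,\nu(r)/h(r)$ by~\eqref{eq:m}. We use this for $|z|\le2R$ and~\eqref{eq:poisson} for $|z|>2R$. Iterating~\eqref{eq:J}, we get $\bar P_R(z)\le c\,\nu(z)/h(r)$ for $|z|\ge R/2$.

Let $I=\int_{|z|\ge2r}f(z)\nu(z)dz$ and $y\in B_{2r}$. For $s\le R$ we have $f(y)\le\ex^yf(X(\tau_{B(y,s)}))$. This is trivial if $y\notin D$. Otherwise it follows from the mean value property in $D\cap B(y,s)$, because $f$ vanishes in $B(y,s)\setminus D$. Since $R/2\ge4r$, another use of~\eqref{eq:J} gives
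\begin{equation}\label{eq:sup}
 f(y)\le f*\bar P_R(y)\le\frac c{h(r)}\int_{|z-y|\ge4r}f(z)\nu(z-y)dz\le\frac{c\,I}{h(r)}.
\end{equation}

Let $\tau=\tau_{D\cap B_r}$, so that $f(0)=\ex^0(f(X_\tau);|X_\tau|\ge r)$. By~\eqref{eq:iw} and~\eqref{eq:J},
\[
 \ex^0(f(X_\tau);|X_\tau|\ge2r)\approx I\,\ex^0\tau.
\]
Take a smooth, compactly supported $\varphi$ with $0\le\varphi\le1$, $\varphi(0)=0$, $\varphi=1$ in $B_{2r}\setminus B_r$, and second derivatives bounded by $c/r^2$. Then $|\mathcal A\varphi|\le c\,h(r)$, and Dynkin's formula gives $\pr^0(r\le|X_\tau|<2r)\le c\,h(r)\ex^0\tau$. By~\eqref{eq:sup}, this event contributes at most $c\,I\,\ex^0\tau$. Hence $f(0)\approx I\,\ex^0\tau$. Finally, \eqref{eq:sup} also yields $\nu(r)\int_{B_{2r}}f(z)dz\le c\,w(r)I\le c\,I$, so $I$ is comparable with the integral in the statement.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:hi} and~\ref{thm:bhi}]
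Suppose that~\eqref{eq:J} and~\eqref{eq:P} hold at radius $r$, and let $R$ be as in Lemma~\ref{lem:factor}. For $x\in B_{2R}$, condition~\eqref{eq:J} gives $\nu(\max(|z-x|,r))\approx\nu(\max(|z|,r))$. So if $f$ is as in~\eqref{eq:bhi} at radius $2R$, then for $x\in D\cap B_{2R}$ the value $f(x)$ is comparable with the product of a factor independent of $f$ and a factor independent of $x$. This implies~\eqref{eq:bhi} at radius $2R$, as required in Theorem~\ref{thm:bhi}.

Now assume~(ii) of Theorem~\ref{thm:hi}, and let $b=30M\sqrt d$. By Lemma~\ref{lem:active}, or by Lemma~\ref{lem:factor} with $D=\R^d$, we have $f(x)\le cf(x')$ whenever $|x-x'|\le r$ and $f\ge0$ is harmonic in $B(x,br)$. At most $2b+1$ such steps give~\eqref{eq:hi} at radius $br$.
\end{proof}

\subsection{Necessity of the conditions}

Here $c=c(d,C)$. If~\eqref{eq:hi} holds at radius $\rho$ and $f\ge0$ is harmonic in the $2\rho$-neighbourhood of a segment $[x,y]$, then $f(x)\le C^{1+|x-y|/\rho}f(y)$. We refer to this as chaining. Let $e_1=(1,0,\ldots,0)$. By isotropy,
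\begin{equation}\label{eq:dir}
 \pr^0\bigl(|X(\tau_r)|<3r,\ Y(\tau_r)\ge r/2\bigr)\ge Q(r)/c(d).
\end{equation}
For a bounded open set $D$ and a set $E$ disjoint from $D$, let $f_{D,E}(y)=\pr^y(X(\tau_D)\in E)$ in $D$, and $f_{D,E}=\ind_E$ outside $D$. This function is regular harmonic in $D$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:hi}]
\emph{Step 1.} We first show that
\begin{equation}\label{eq:Qd}
 Q(r)\le c(d,C,b)\,Q(br)\qquad\text{for } b\ge2.
\end{equation}
Let $f=f_{D,E}$ with $D=B_{br}$ and $E=B_{3br}\setminus B_{br}$, so that $f(0)=Q(br)$. Start the process at $x=(b-\frac12)re_1$. On the translate of the event in~\eqref{eq:dir}, it leaves $D$ while staying in $B(x,3r)\subseteq B_{3br}$. Hence $f(x)\ge Q(r)/c$, and~\eqref{eq:Qd} follows by chaining.

\emph{Step 2.} By~\eqref{eq:Qd} with $b=3\sqrt d$, \eqref{eq:Qu}, Lemma~\ref{lem:gamma} and~\eqref{eq:Ql},
\[
 Q(r)\le c\,Q(3\sqrt d\,r)\le c\,w(r)+c\,e^{-3r\gamma(r)}\le c\,w(r)+c\,\theta(r)Q(r).
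\]
Thus $Q(r)\le c\,w(r)$ if $\theta(r)$ is small enough. Since $\theta(8r)\le8^{d+2}\theta(r)$, there is $\theta_0=\theta_0(d,C)\in(0,1/4]$ such that $\theta(r)\le\theta_0$ implies this bound at both $r$ and $8r$. In that case~\eqref{eq:Ql} and~\eqref{eq:Qd} give $w(r)\le c\,Q(r/2)\le c\,Q(8r)\le c\,w(8r)$. We conclude that, with $c_1=c_1(d,C)$,
\begin{equation}\label{eq:dbl}
 \nu(r)\le c_1\nu(8r)\quad\text{and}\quad w(r)\ge c^{-1}e^{-2\sqrt{2d/\theta(r)}}\qquad\text{if }\theta(r)\le\theta_0.
\end{equation}

\emph{Step 3.} We prove~\eqref{eq:J}. Let $s\ge7r$, and let $f=f_{D,E}$ with $D=B_{6r}$ and $E=B((s+2r)e_1,r/2)$. All points of $E$ are within distance $s$ of $x=\frac52re_1$. By~\eqref{eq:poisson},
\[
 f(x)\ge\pr^x(X(\tau_{B(x,r)})\in E)\ge\frac{|E|\,\nu(s)}{c\,h(r)}.
\]
By the strong Markov property, \eqref{eq:pruitt} and~\eqref{eq:coarse}, we have $G_{6r}(B_{6r}\setminus B_{r/2})\le c\,Q(r/2,6r)/h(r)\le c\,\theta(r)/h(r)$. So~\eqref{eq:iw} gives
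\[
 f(0)\le\frac{c\,|E|}{h(r)}\bigl(\nu(s+r)+\theta(r)\nu(s-5r)\bigr).
\]
Since $f(x)\le Cf(0)$, there is $c_2=c_2(d,C)$ such that
\begin{equation}\label{eq:rec}
 \nu(s)\le c_2\nu(s+r)+c_2\theta(r)\nu(s-5r)\qquad\text{for } s\ge7r.
\end{equation}
Let $M_1=\max(c_1,2c_2)$, and decrease $\theta_0$ so that $c_2M_1^5\theta_0\le1/2$. Suppose that $\theta(r)\le\theta_0$. We show by induction on $j\ge7$ that $\nu(s)\le M_1\nu(s+r)$ for $s\in[r,jr]$. For $j=7$ this follows from~\eqref{eq:dbl}. If it holds for $j$ and $s\in(jr,(j+1)r]$, then $\nu(s-5r)\le M_1^5\nu(s)$. Hence~\eqref{eq:rec} gives $\nu(s)\le c_2\nu(s+r)+\nu(s)/2$, which completes the induction.

\emph{Step 4.} We prove~\eqref{eq:P}, first in the versions for all radii and for small radii. Suppose that $\theta(r)<\theta_0$. Let $\rho$ be the largest $s<r$ with $\theta(s)=\theta_0$, and let $\rho=0$ if there is none. On $(\rho,r]$ we have $-sh'(s)/h(s)=2\theta(s)\le1/2$, and~\eqref{eq:dbl} applies. So there is $\beta=\beta(d,C)\ge1$ such that
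\[
 h(s)\le(r/s)^{1/2}h(r),\qquad\nu(s)\le c\,(r/s)^\beta\nu(r)
\]
for positive $s\in[\rho,r]$. It follows that $s^d\nu(s)/h(r)$ is bounded both by $c\,(r/s)^{1/2}$ and by $c\,(r/s)^\beta w(r)$. Take the geometric mean of these bounds, with weight $\varepsilon=1/(2\beta)$ on the second one. This gives
\begin{equation}\label{eq:interp}
 s^d\nu(s)\le c\,(r/s)\,w(r)^\varepsilon h(r).
\end{equation}
If $\rho=0$, then the bound for $h(s)$ forces $\sigma=0$. If $\rho>0$, then $w(\rho)\ge1/c$ by~\eqref{eq:dbl}, and so
\begin{equation}\label{eq:rho}
 K(\rho)\le c\,\rho^d\nu(\rho).
\end{equation}
In either case~\eqref{eq:interp} yields
\[
 K(r)=\frac{\rho^2K(\rho)}{r^2}+d|B_1|\int_\rho^r\frac{s^{d+1}\nu(s)}{r^2}\,ds\le c\,w(r)^\varepsilon h(r),
\]
where the first term is absent if $\rho=0$. Thus $\theta(r)^{2\beta}\le c\,w(r)$, and~(ii) holds with $M$ large enough.

In the version for large radii, \eqref{eq:dbl} is available only above some radius $R_0>0$. We then replace $\rho$ by $\max(\rho,R_0)$. Since $L(r)>0$, we have $\nu(R_0)>0$. So~\eqref{eq:rho} holds at $R_0$ with a constant that depends on the process but not on $r$, and the rest is unchanged.
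\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:bhi}]
Inequality~\eqref{eq:bhi} at radius $r/4$, with $D=\R^d$ and $g=1$, implies the Harnack inequality at radius $r$ by translation and iteration. By Theorem~\ref{thm:hi}, there is $M$ such that~\eqref{eq:P} holds when $\theta(r)<1/M$. It remains to prove~\eqref{eq:J}, and to bound $w(r)$ from below when $\theta(r)\ge1/M$.

Let $x=\frac12re_1$. Suppose that $D=-D$ is an open subset of $B_{2r}$ containing $x$, and that $E$ is disjoint from $B_{2r}$. Applying~\eqref{eq:bhi} to $f=f_{D,E}$ and $g(y)=f(-y)$, we get
\begin{equation}\label{eq:sym}
 f(x)\le\sqrt C\,f(-x).
\end{equation}

First let $s\ge2r$, $0<\eta<r/4$, $D=B(x,\eta)\cup B(-x,\eta)$ and $E=B(x+se_1,\eta)$. Put $v=|B_\eta|\,\ex^0\tau_\eta$. Applying~\eqref{eq:iw} to each of the two balls in $D$, we obtain
\[
 f(x)\ge v\,\nu(s+2\eta),\qquad f(-x)\le v\,\nu(s+r/2)+v\,\nu(r/2)\sup_Df.
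\]
By~\eqref{eq:iw} and~\eqref{eq:pruitt}, $\sup_Df\le c\,|B_\eta|\nu(r)/h(r)$. Divide~\eqref{eq:sym} by $v$ and let $\eta\to0^+$. This gives $\nu(s)\le\sqrt C\,\nu(s+r/2)$ for $s\ge2r$. Four applications of this inequality, with $r/2$ in place of $r$, prove~\eqref{eq:J} with constant $C^2$.

Next let $D=\{y\in B_{2r}:|y_1|>r/4\}$ and $E=\{z\in B_{3r}\setminus B_{2r}:z_1>r/4\}$. A path from $-x$ that exits $D$ into $E$ has a jump of length in $[r/2,5r)$ during $(0,\tau_D]$. By~\eqref{eq:comp} and~\eqref{eq:pruitt}, $f(-x)\le c\,w(r/2)$. Now start the process at $x'=\frac{15}8re_1$. On the translate of the event in~\eqref{eq:dir} with radius $r/4$, it leaves $B_{2r}$ while staying in $B(x',3r/4)\subseteq D\cup E$. Hence $f(x')\ge Q(r/4)/c$. By chaining and~\eqref{eq:sym},
\[
 Q(r/4)\le cf(x')\le cf(x)\le cf(-x)\le c\,w(r/2).
\]
Thus $w(r)\ge Q(r/2)/c$, and by~\eqref{eq:Ql} this is bounded from below when $\theta(r)\ge1/M$.
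\end{proof}

\section{Examples}\label{sec:ex}

The processes in the first two examples were proposed in~\cite{GK} to show that~\eqref{eq:gk} is not sharp.

\begin{exmp}\label{ex:bm}
Let $d=3$, $\sigma=1$ and $\nu=\lambda|B_N|^{-1}\ind_{B_N}$. Decomposition at the first jump gives $U=U_\lambda+U_\lambda*\nu*U$, where $U_\lambda(r)=e^{-r\sqrt\lambda}/(4\pi r)$. By~\eqref{eq:UB}, the second term is at most $U(B_N)/|B_N|\le c/N$, with an absolute constant $c$.

Fix $r$ with $\lambda r^2>6$, and let $N\to\infty$. Then $w\to0$ and $\gamma\to\sqrt\lambda$ uniformly on $(0,r]$. Also $\theta(s)\to3/(3+\lambda s^2)$, so $W_\infty(r)\to0$ by dominated convergence. Therefore
\[
 U(r)\to\frac{e^{-r\sqrt\lambda}}{4\pi r},\qquad F(r)\to\frac{e^{-r\sqrt\lambda}}{r(3+\lambda r^2)}.
\]
So $F$ has the exact exponential rate, while the bounds in~\eqref{eq:gk} tend to $0$ and to a multiple of $r^{-1}(3+\lambda r^2)^{-2}$. The ratio of the two limits above is unbounded in $r$. Hence Theorem~\ref{thm:pot} fails for $a=1$.

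Suppose now that a function $\tilde F$ is assigned to every process, and that multiplying $\nu$ by a constant $m$ changes $\tilde F$ at most by a factor depending on $m$. Both bounds in~\eqref{eq:gk} are of this kind. If $C^{-1}\tilde F(ar)\le U(r)\le C\tilde F(r/a)$ held for all processes with some fixed $a\ge1$ and $C$, then $U_\lambda(a^2r)/U_{m\lambda}(r)$ would be bounded in $r$. This is false for $m>a^4$.
\end{exmp}

\begin{exmp}
Let $d=3$, $\sigma=0$ and $\nu=\mu+\lambda|B_N|^{-1}\ind_{B_N}$, where $\mu=|B_1|^{-1}\ind_{B_1}$. As above, when $N\to\infty$,
\[
 U(x)\to\sum_{k\ge1}(1+\lambda)^{-k-1}\mu^{*k}(x).
\]
For a fixed $x$ with $k-1<|x|<k$, the sum is of order $\lambda^{-k-1}$ as $\lambda\to\infty$. The exponent is a step function of $|x|$. In~\eqref{eq:Phi} it is produced by $k$ jumps of length $|x|/k$, each with weight $w$ of order $1/\lambda$.
\end{exmp}

\begin{exmp}\label{ex:bhi}
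Let $r_n=e^{-n^2}$ for $n\ge10$; the intervals $[r_n,n^4r_n]$ are disjoint. On $(0,1]$ define
\[
 \ell(r)=\begin{cases}(r_n/r)^3&\text{if } r_n\le r\le nr_n,\\ r/(n^4r_n)&\text{if } nr_n\le r\le n^4r_n,\\ 1&\text{otherwise,}\end{cases}
\]
and let $\ell(r)=1/r$ for $r>1$. Take $\sigma=0$ and $\nu(r)=r^{-d}\ell(r)$. Then $\nu$ is non-increasing and $\nu(r)\le2^{d+3}\nu(2r)$, so~\eqref{eq:J} holds for all $r$.

For $r<1/2$, the function $K(r)$ is bounded, $h(r)$ is comparable with $\log(1/r)$, and $\ell(r)\ge(\log(1/r))^{-3/2}/c(d)$. Hence $\theta^3\le c(d)w$ in this range. For $r\ge1/2$, $w$ is bounded from below. By Theorem~\ref{thm:bhi}, the boundary Harnack inequality holds at all radii with one constant. However, $\nu(r_n)/\nu(nr_n)=n^{d+3}$, while Theorem~1.9 in~\cite{GK} requires this ratio to be $O(n^{d+\alpha})$ for some $\alpha<2$.
\end{exmp}

\end{document}
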